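\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

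\begin{document}
\title{A Complete Set of Information Density Bounds for Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pointwise maximal leakage (PML) and pointwise maximal cost (PMC) measure the two extremes of the information density at an outcome of a privacy mechanism. Saeidian, Grosse, Sadeghi, Skoglund, and Oechtering proved two inequalities between their worst-case values for finite secrets, one of which applies only in a high-privacy regime. This paper determines, for every prior, all joint distributions that the two measures can have. For a secret with $n$ values, a distribution is attainable if and only if it satisfies $2n$ explicit linear inequalities. The first two are the known ones, and in general none of the $2n$ can be dropped. For a prior without finite support, the only restriction is that the two measures vanish together. We also describe all distributions of either measure under a bound on the other, and we give the optimal conversions between $(\varepsilon,\delta)$-PML and $(\varepsilon,\delta)$-PMC guarantees in closed form. These results hold in every privacy regime.
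\end{abstract}

\begin{IEEEkeywords}
Privacy, information density, pointwise maximal leakage, pointwise maximal cost, local differential privacy, tail bounds.
\end{IEEEkeywords}

\section{Introduction}
A privacy mechanism seldom reveals the same amount at each of its outcomes. Its privacy loss is therefore a random variable, and a privacy guarantee is a restriction on the distribution of that variable. The strictest guarantees bound its largest value. Others bound a tail probability or an average. To compare guarantees that are built on different losses, one needs to know how those losses can be jointly distributed.

When the prior of the secret $X$ is known, two such losses come from the information density $i(x;y)$ between $X$ and the released variable $Y$. The largest value of $i(x;y)$ over $x$ is the \emph{pointwise maximal leakage} (PML) $\ell(X\to y)$. It measures how much the outcome $y$ can raise an adversary's expected gain~\cite{pml,pmlgeneral}. The largest value of $-i(x;y)$ is the \emph{pointwise maximal cost} (PMC) $\Lambda(X\to y)$. It measures how much $y$ can lower an adversary's expected cost~\cite{source}. Local differential privacy (LDP)~\cite{ldp}, local information privacy (LIP)~\cite{lip}, and asymmetric local information privacy (ALIP)~\cite{alip} are all restrictions on the range of the pair $(\Lambda,\ell)$.

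Saeidian et al.~\cite[Thm.~6]{source} showed that the two measures constrain each other when $X$ is finite. Let $p_{\min}$ be the smallest prior probability. A bound on PMC always gives a bound on PML, and a bound $\varepsilon<\log\frac{1}{1-p_{\min}}$ on PML gives a bound on PMC. For two particular priors on infinite alphabets, they constructed mechanisms with bounded PMC and unbounded PML~\cite[Examples~8 and~9]{source}.

\subsection{Motivations}
The constants in~\cite[Thm.~6]{source} are optimal, but that theorem concerns only the largest values of the two measures. As a result, it sees the prior only through its rarest symbol, and it says nothing about guarantees that may fail with a small probability. The following example shows how much can be lost.

\begin{example}\label{ex:intro}
Let $P_X=(0.001,0.333,0.333,0.333)$. Suppose first that the PML of a mechanism is at most $\log 1.1$. This is far above $\log\frac{1}{1-p_{\min}}\approx 0.001$, so~\cite[Thm.~6]{source} gives no information about PMC. We will see that $\bP\{\Lambda\ge\log 2\}\le 1/6$. Suppose instead that the PMC is at most $\log\frac{10}{9}$. Then~\cite[Thm.~6]{source} gives $\ell\le\log 100.9$, and we will see that $\bP\{\ell\ge\log 2.9\}\le 0.05$. Both tail bounds are attained.
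\end{example}

Our goal is to find all relations of this kind at once. We do so by answering the following question: given the prior, which distributions of $(\Lambda(X\to Y),\ell(X\to Y))$ are produced by some mechanism?

\subsection{Contributions and Summary of the Main Results}
Section~\ref{sec:joint} answers this question for every prior on a standard Borel space. Write $m=e^{-\Lambda}$ and $M=e^{\ell}$. For a prior on $n$ symbols, we define explicit piecewise linear functions $\phi_0,\dots,\phi_{n-1}$. Our main result, Theorem~\ref{thm:main}, states that a distribution is attainable if and only if
\begin{equation*}
\bE\Big[(M-m)\,\phi_k\Big(\frac{1-m}{M-m}\Big)\Big]\le k\,\bE[1-m]
\quad\text{and}\quad
\bE\Big[(M-m)\,\phi_k\Big(\frac{M-1}{M-m}\Big)\Big]\le k\,\bE[M-1]
\end{equation*}
for $k=0,\dots,n-1$. The case $k=0$ gives~\cite[Thm.~6]{source}. That case is sufficient only for the uniform prior, and for every $n\ge3$ there are priors that need all $2n$ inequalities (Proposition~\ref{prop:minimal}). For every prior without finite support, Theorem~\ref{thm:general} shows that the only constraint is that $\Lambda$ and $\ell$ vanish together.

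Section~\ref{sec:conversions} turns to conversions between guarantees. Theorem~\ref{thm:marginal} describes all distributions of PMC under an $\varepsilon$-PML guarantee, and all distributions of PML under an $\varepsilon$-PMC guarantee. Theorem~\ref{thm:tails} gives the exact worst-case tail of each measure under an $(\varepsilon,\delta)$ guarantee on the other. Table~\ref{tab:summary} compares these results with the earlier ones.

\begin{table}[t]
\caption{Relations between PMC and PML.}
\label{tab:summary}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
Setting & Saeidian et al.~\cite{source} & This paper\\
\midrule
Prior on $n$ symbols & Two necessary inequalities & $2n$ necessary and sufficient inequalities (Thm.~\ref{thm:main})\\
Prior without finite support & Two counterexamples & All joint distributions, for every prior (Thm.~\ref{thm:general})\\
PMC under $\varepsilon$-PML & Largest value, if $\varepsilon<\log\frac{1}{1-p_{\min}}$ & All distributions, for every $\varepsilon$ (Thm.~\ref{thm:marginal})\\
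PML under $\varepsilon$-PMC & Largest value & All distributions (Thm.~\ref{thm:marginal})\\
$(\varepsilon,\delta)$ guarantees & No conversion given & Optimal conversions in both directions (Thm.~\ref{thm:tails})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Other Related Works}
The closest work is~\cite{source}, together with its conference version~\cite{conference}. Zarrabian et al.~\cite{alip} observed that the two tails of the information density behave differently, and expressed LDP through its two extremes. Outside the high-privacy regime, a PML guarantee is known to limit the number of secrets that one outcome can rule out~\cite{extremal,dobrushin}. Grosse et al.~\cite{dobrushin,contraction} recently studied mechanisms whose PML is bounded over a set of priors, and obtained contraction coefficients and conversions to pure and approximate LDP. Tail guarantees for PML were introduced in~\cite{pml}. Saeidian et al.~\cite{envelopes} studied the largest PML tail that post-processing can produce from a given mechanism and bounded it using maximal leakage~\cite{issa}. To our knowledge, the attainable distributions have not been characterized before, either for the pair or for one of the measures alone.

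In information design, one similarly asks which distributions a statistic of the posterior can have. Kolotilin and Wolitzky~\cite{quantiles}, for example, treat posterior quantiles. From that literature we take the standard description of a mechanism by its posteriors~\cite{persuasion}. Our conditions involve partial sums over a sorted alphabet, as in the Gale--Ryser theorem~\cite{gale,ryser}, and are similar in spirit to Border's conditions for auctions~\cite{border}. The sufficiency proof examines a point of minimum weighted norm in a convex set. This is a known device, used for instance by Fujishige~\cite{fujishige} for polymatroids.

\section{Preliminaries}
\subsection{Notation and Assumptions}
Logarithms are natural, $e^{-\infty}=0$, and $0\cdot\infty=0$. We write $[n]=\{1,\dots,n\}$ and use $\ind\{\cdot\}$ for an indicator. In $\mathbb R^n$, the all-ones vector is $\one$, the unit vectors are $\be_1,\dots,\be_n$, and inequalities hold coordinatewise.

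All spaces are standard Borel. A mechanism is a kernel $P_{Y\mid X}$ with an arbitrary output space. As in~\cite{source}, we assume $P_{XY}\ll P_X\times P_Y$, and we write
\begin{equation*}
z(x,y)=\frac{dP_{XY}}{d(P_X\times P_Y)}(x,y)=e^{i(x;y)}.
\end{equation*}
We construct mechanisms through the following standard fact (see, e.g.,~\cite{persuasion}).

\begin{lemma}\label{lem:split}
Let $Y\sim P_Y$ and let $z\ge0$ be jointly measurable. Suppose that $\int z(x,Y)\,P_X(dx)=1$ almost surely and that $\bE[z(x,Y)]=1$ for all $x$. Then some mechanism has output distribution $P_Y$ and information density $\log z$.
\end{lemma}
\begin{IEEEproof}
Set $P_{Y\mid X=x}(dy)=z(x,y)P_Y(dy)$. The second condition makes this a kernel, and the first shows that its output distribution is $P_Y$.
\end{IEEEproof}

When $X$ is finite, we take $\cX=[n]$ with $n\ge2$ and sort the prior $p=(p_1,\dots,p_n)$ so that
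\begin{equation*}
0<p_1\le p_2\le\dots\le p_n .
\end{equation*}
We let $N(t)=|\{x:p_x\le t\}|$. The random vector $Z=(z(x,Y))_{x\in[n]}$ satisfies
\begin{equation}\label{eq:lift}
Z\ge0,\qquad \ip{p}{Z}=1\ \text{ a.s.},\qquad \bE[Z]=\one .
\end{equation}
By Lemma~\ref{lem:split}, every random vector satisfying~\eqref{eq:lift} comes from a mechanism, with $Z$ itself as the output.

\subsection{Pointwise Maximal Leakage and Pointwise Maximal Cost}
PML and PMC are defined through threat models. We only need their closed forms, proved in~\cite[Thm.~3]{pmlgeneral} and~\cite[Thm.~4]{source}:
\begin{equation*}
\ell(X\to y)=\log\esssup_{P_X}z(\cdot,y),\qquad
\Lambda(X\to y)=-\log\essinf_{P_X}z(\cdot,y).
\end{equation*}
We abbreviate the random variables $\ell(X\to Y)$ and $\Lambda(X\to Y)$ by $\ell$ and $\Lambda$. Throughout,
\begin{equation*}
m=e^{-\Lambda}\in[0,1],\qquad M=e^{\ell}\in[1,\infty].
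\end{equation*}
For finite $X$, these are the smallest and largest coordinates of $Z$, and $M\le1/p_1$.

A mechanism satisfies \emph{$(\varepsilon,\delta)$-PML} if $\bP\{\ell>\varepsilon\}\le\delta$~\cite{pml}. Likewise, it satisfies \emph{$(\varepsilon,\delta)$-PMC} if $\bP\{\Lambda>\varepsilon\}\le\delta$. For $\delta=0$ we speak of $\varepsilon$-PML and $\varepsilon$-PMC. The theorem that we strengthen reads as follows.

\begin{theorem}[{\cite[Thm.~6]{source}}]\label{thm:old}
Let $X$ be finite.
\begin{enumerate}
\item If $0\le\varepsilon<\log\frac1{1-p_1}$, then $\varepsilon$-PML implies $\log\frac{p_1}{1-e^{\varepsilon}(1-p_1)}$-PMC.
\item If $\varepsilon\ge0$, then $\varepsilon$-PMC implies $\log\frac{1-e^{-\varepsilon}(1-p_1)}{p_1}$-PML.
\end{enumerate}
\end{theorem}

\subsection{Local Information Privacy and Local Differential Privacy}\label{ssec:ldp}
A mechanism satisfies $(\varepsilon_l,\varepsilon_u)$-ALIP if $\Lambda\le\varepsilon_l$ and $\ell\le\varepsilon_u$ almost surely. The case $\varepsilon_l=\varepsilon_u$ is LIP. A mechanism satisfies $\varepsilon$-LDP if $z(x,y)\le e^\varepsilon z(x',y)$ for $P_X\times P_X\times P_Y$-almost all $(x,x',y)$. By Fubini's theorem, this is the same as $\Lambda+\ell\le\varepsilon$ almost surely (see~\cite{alip} for finite alphabets). Each of these guarantees therefore restricts only the support of $(\Lambda,\ell)$.

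\section{The Joint Distribution of PMC and PML}\label{sec:joint}
This section describes the following set of distributions, first for finite secrets and then for all others.

\begin{definition}
Fix a prior $P_X$. A distribution on $[0,\infty]^2$ is \emph{attainable} if it is the distribution of $(\Lambda(X\to Y),\ell(X\to Y))$ for some mechanism $P_{Y\mid X}$.
\end{definition}

\subsection{Secrets with Finite Alphabets}
For $0\le x\le n$, let $T_x=\sum_{j>x}p_j$. For $t\in[0,1]$, $x\in[n]$, and $0\le k\le n-1$, define
\begin{equation}\label{eq:phi}
g_x(t)=\min\Big\{1,\max\Big\{0,\frac{t-T_x}{p_x}\Big\}\Big\},\qquad
\phi_k(t)=\ind\{t<p_{k+1}\}+\sum_{x=1}^{k}g_x(t).
\end{equation}
If a mass $t$ is poured into bins of sizes $p_n,p_{n-1},\dots,p_1$, in this order, then $g_x(t)$ is the filled fraction of bin $x$. Note that $\phi_k(t)=1$ for $t<p_{k+1}$, because $T_x\ge p_{k+1}$ for $x\le k$.

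We can now state the main result.

\begin{theorem}\label{thm:main}
Let $X$ be finite, and let $(\Lambda,\ell)$ be any random pair in $[0,\infty]\times[0,\infty)$. Put $m=e^{-\Lambda}$ and $M=e^\ell$. The distribution of $(\Lambda,\ell)$ is attainable if and only if
\begin{align}
\bE\Big[(M-m)\,\phi_k\Big(\frac{1-m}{M-m}\Big)\Big]&\le k\,\bE[1-m],\tag{$\mathrm A_k$}\label{eq:A}\\
\bE\Big[(M-m)\,\phi_k\Big(\frac{M-1}{M-m}\Big)\Big]&\le k\,\bE[M-1]\tag{$\mathrm B_k$}\label{eq:B}
\end{align}
for $k=0,\dots,n-1$. The integrands on the left are taken to be zero when $M=m$.
\end{theorem}

\begin{remark}
Since $\phi_0(t)=\ind\{t<p_1\}$, conditions $(\mathrm A_0)$ and $(\mathrm B_0)$ say that, almost surely,
\begin{equation*}
M\le\frac{1-m(1-p_1)}{p_1}\qquad\text{and}\qquad m\ge\frac{1-M(1-p_1)}{p_1}.
\end{equation*}
Inserting $m\ge e^{-\varepsilon}$ or $M\le e^\varepsilon$ gives the two parts of Theorem~\ref{thm:old}. For $k\ge1$, the right-hand sides also have an operational meaning: $\log\bE[M]$ is the maximal leakage and $-\log\bE[m]$ is the maximal cost leakage of~\cite{issa}.
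\end{remark}

To prove the theorem, we rescale $Z$ so that its extreme coordinates are $0$ and $1$. This leaves a problem about a single real random variable. Let
\begin{equation*}
\cF^{1}=\{u\in[0,1]^n:\max_x u_x=1\},\qquad \cF^{01}=\{u\in\cF^1:\min_x u_x=0\}.
\end{equation*}
We call a distribution $\nu$ on $[0,1]$ with mean $c$ \emph{balanced over} a set $\cF$ if some random vector $U\in\cF$ satisfies $\ip pU\sim\nu$ and $\bE[U]=c\one$.

\begin{lemma}\label{lem:balance}
Let $\nu$ be a distribution on $[0,1]$ with mean $c$.
\begin{enumerate}
\item $\nu$ is balanced over $\cF^1$ if and only if
\begin{equation}\label{eq:low}
\int\phi_k(t)\,\nu(dt)\le kc,\qquad k=0,\dots,n-1.
\end{equation}
\item $\nu$ is balanced over $\cF^{01}$ if and only if it satisfies~\eqref{eq:low} and
\begin{equation}\label{eq:high}
\int\phi_k(1-t)\,\nu(dt)\le k(1-c),\qquad k=0,\dots,n-1.
\end{equation}
\end{enumerate}
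\end{lemma}

This lemma carries most of the work and is proved in Appendix~\ref{app:balance}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta=M-m$. Attainability and $(\mathrm A_0)$ each imply $\Delta\le1/p_1$ almost surely, so we may assume that $\Delta$ is bounded. If $\bE[\Delta]=0$, then $\Lambda=\ell=0$ almost surely. In this case all the inequalities hold, and a constant output attains the distribution.

Assume $\bE[\Delta]>0$. Let $\tilde\bP$ be the probability measure with density $\Delta/\bE[\Delta]$ with respect to $\bP$. On $\{\Delta>0\}$, put $\theta=(1-m)/\Delta$, and let $\nu$ be the distribution of $\theta$ under $\tilde\bP$. Its mean $c$ satisfies
\begin{equation*}
c=\frac{\bE[1-m]}{\bE[\Delta]},\qquad 1-c=\frac{\bE[M-1]}{\bE[\Delta]}.
\end{equation*}
After division by $\bE[\Delta]$, conditions~\eqref{eq:A} and~\eqref{eq:B} become~\eqref{eq:low} and~\eqref{eq:high}. By Lemma~\ref{lem:balance}, it remains to show that the distribution of $(\Lambda,\ell)$ is attainable if and only if $\nu$ is balanced over $\cF^{01}$.

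Suppose that $(\Lambda,\ell)$ comes from a mechanism with vector $Z$. On $\{\Delta>0\}$, let $U=(Z-m\one)/\Delta$. Then $U\in\cF^{01}$ and $\ip pU=\theta$. Since $Z=m\one$ on $\{\Delta=0\}$, the mean of $U$ under $\tilde\bP$ is $\bE[Z-m\one]/\bE[\Delta]=c\one$. Hence $\nu$ is balanced.

Conversely, suppose that $\nu$ is balanced by a random vector $U'$. Let $\kappa(t,\cdot)$ be the conditional distribution of $U'$ given $\ip p{U'}=t$. Given $(\Lambda,\ell)$ with $\Delta>0$, draw $U$ from $\kappa(\theta,\cdot)$ and set $Z=m\one+\Delta U$. If $\Delta=0$, set $Z=\one$. The measures $\bP$ and $\tilde\bP$ have the same null sets inside $\{\Delta>0\}$, so $U\in\cF^{01}$ and $\ip pU=\theta$ almost surely on that event. Thus $\min_xZ_x=m$, $\max_xZ_x=M$, and $\ip pZ=1$ almost surely. Moreover,
\begin{equation*}
\bE[Z]=\bE[m]\,\one+\bE[\Delta]\,c\,\one=\one .
\end{equation*}
So $Z$ satisfies~\eqref{eq:lift} and defines the required mechanism.
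\end{IEEEproof}

By Section~\ref{ssec:ldp}, adding a support condition to Theorem~\ref{thm:main} describes exactly the distributions produced by LDP, LIP, or ALIP mechanisms. The next result shows that the inequalities with $k\ge1$ are needed. Its proof is in Appendix~\ref{app:minimal}.

\begin{proposition}\label{prop:minimal}
Let $X$ be finite.
\begin{enumerate}
\item Let $(\Lambda,\ell)\ne(0,0)$ be constant with $\ell<\infty$, and put $\theta=\frac{1-m}{M-m}$. Then~\eqref{eq:A} holds for all $k$ if and only if $\theta N(\theta)\ge1$, and~\eqref{eq:B} holds for all $k$ if and only if $(1-\theta)N(1-\theta)\ge1$.
\item Conditions $(\mathrm A_0)$ and $(\mathrm B_0)$ characterize attainability if and only if the prior is uniform.
\item If $p_1<p_2<\dots<p_n\le\frac12$, then none of the $2n$ inequalities follows from the others.
\end{enumerate}
\end{proposition}

\begin{example}
Take the prior $(0.2,0.2,0.3,0.3)$, which is used in~\cite{source} to illustrate Theorem~\ref{thm:old}. Conditions $(\mathrm A_0)$ and $(\mathrm B_0)$ allow every pair $(\Lambda,\ell)$ with $\theta\in[0.2,0.8]$. A mechanism that has this pair at all of its outcomes exists exactly when $\theta\in[0.3,0.7]$.
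\end{example}

\subsection{Secrets with General Alphabets}
If the prior has sets of arbitrarily small positive probability, then all quantitative constraints disappear. The following theorem is proved in Appendix~\ref{app:general}.

\begin{theorem}\label{thm:general}
Suppose that $P_X$ is not concentrated on a finite set. A distribution on $[0,\infty]^2$ is attainable if and only if it is concentrated on $\{(0,0)\}\cup(0,\infty]^2$.
\end{theorem}

In~\cite[Examples~8 and~9]{source}, the prior is specially chosen, and PML is unbounded but finite at each outcome. By Theorem~\ref{thm:general}, for every prior without finite support and every $\varepsilon>0$, some $\varepsilon$-PMC mechanism has infinite PML at almost every outcome. The same holds with the two measures exchanged. Thus neither half of the characterization of LDP by bounded PMC and bounded PML~\cite[Thm.~7]{source} implies even a probabilistic form of the other half.

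\section{Conversions Between PML and PMC Guarantees}\label{sec:conversions}
In this section $X$ is finite. We first keep the hypotheses of Theorem~\ref{thm:old}, remove the restriction on $\varepsilon$, and describe everything that they imply about the other measure.

\begin{theorem}\label{thm:marginal}
Let $X$ be finite.
\begin{enumerate}
\item Let $0<\varepsilon<\infty$. A random variable $\Lambda\in[0,\infty]$ is distributed as the PMC of some $\varepsilon$-PML mechanism if and only if~\eqref{eq:B} holds for $k=0,\dots,n-1$ with $M$ replaced by $e^\varepsilon$.
\item Let $0<\varepsilon\le\infty$. A random variable $\ell\in[0,\infty)$ is distributed as the PML of some $\varepsilon$-PMC mechanism if and only if~\eqref{eq:A} holds for $k=0,\dots,n-1$ with $m$ replaced by $e^{-\varepsilon}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For (i), let $\Delta=e^\varepsilon-m>0$ and $\theta=(e^\varepsilon-1)/\Delta$, and write $Z=e^\varepsilon\one-\Delta U$. Then $Z\le e^\varepsilon\one$ and $\min_xZ_x=m$ hold exactly when $U\in\cF^1$. For (ii), let $\Delta=M-e^{-\varepsilon}>0$ and $\theta=(1-e^{-\varepsilon})/\Delta$, and write $Z=e^{-\varepsilon}\one+\Delta U$. Then $Z\ge e^{-\varepsilon}\one$ and $\max_xZ_x=M$ hold exactly when $U\in\cF^1$.

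In both cases we may assume that $\Delta$ is bounded, and we define $\tilde\bP$, $\nu$, and $c$ as in the proof of Theorem~\ref{thm:main}. The condition $\ip pZ=1$ is equivalent to $\ip pU=\theta$. The condition $\bE[Z]=\one$ holds exactly when $U$ has mean $c\one$ under $\tilde\bP$. As before, a suitable mechanism therefore exists if and only if $\nu$ is balanced over $\cF^1$. By Lemma~\ref{lem:balance}(i), this is equivalent to~\eqref{eq:low}. Multiplying~\eqref{eq:low} by $\bE[\Delta]$ gives the stated conditions.
\end{IEEEproof}

Taking $\varepsilon=\infty$ in (ii) removes the PMC constraint and gives a result about PML alone.

\begin{corollary}
A random variable $\ell\in[0,\infty)$ is distributed as the PML of some mechanism if and only if $\bE[e^{\ell}\phi_k(e^{-\ell})]\le k$ for $k=0,\dots,n-1$.
\end{corollary}

Next, we allow the assumed guarantee to fail with probability $\delta$. The worst-case tail of the other measure has a closed form, which is derived in Appendix~\ref{app:tails}.

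\begin{theorem}\label{thm:tails}
Let $X$ be finite, $\varepsilon,\lambda\in(0,\infty)$, and $\delta\in[0,1]$.
\begin{enumerate}
\item Put $\alpha=e^{-\lambda}$, $\beta=e^{\varepsilon}$, $s=\frac{\beta-1}{\beta-\alpha}$, and $k=N(s)$. Over all $(\varepsilon,\delta)$-PML mechanisms,
\begin{equation*}
\max\,\bP\{\Lambda\ge\lambda\}=
\begin{cases}
\delta&\text{if }k=0,\\
\min\Big\{1,\;ks+\delta\Big(1+\dfrac{1/p_1-k\beta}{\beta-\alpha}\Big)\Big\}&\text{if }0<ks<1,\\
1&\text{if }ks\ge1.
\end{cases}
\end{equation*}
\item Put $\alpha=e^{-\varepsilon}$, $\beta=e^{\lambda}$, $s=\frac{1-\alpha}{\beta-\alpha}$, $\gamma=1-(1-\delta)\alpha$, and $\pi=\min\big\{1-\delta,\frac{\gamma N(s)}{\beta-\alpha}\big\}$. Over all $(\varepsilon,\delta)$-PMC mechanisms,
\begin{equation*}
\max\,\bP\{\ell\ge\lambda\}=\min\Big\{\pi+\delta,\;\frac{\gamma N(1/\beta)+\alpha\pi}{\beta}\Big\}.
\end{equation*}
\end{enumerate}
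\end{theorem}

For $\delta=0$, the two answers take the same form.

\begin{corollary}\label{cor:pure}
Let $\Gamma(s)=\min\{1,sN(s)\}$. For all $\varepsilon,\lambda\in(0,\infty)$,
\begin{equation*}
\max_{\varepsilon\text{-PML}}\bP\{\Lambda\ge\lambda\}=\Gamma\Big(\frac{e^\varepsilon-1}{e^\varepsilon-e^{-\lambda}}\Big),\qquad
\max_{\varepsilon\text{-PMC}}\bP\{\ell\ge\lambda\}=\Gamma\Big(\frac{1-e^{-\varepsilon}}{e^\lambda-e^{-\varepsilon}}\Big).
\end{equation*}
\end{corollary}

Theorem~\ref{thm:old} corresponds to the fact that $\Gamma(s)=0$ for $s<p_1$. The two bounds in Example~\ref{ex:intro} are $\Gamma(1/6)=1/6$ and $\Gamma(0.05)=0.05$. For comparison, Markov's inequality applied to $M$, which is the tail bound provided by maximal leakage, cannot certify a probability of $0.05$ at any level below $\log20$.

\section{Discussion: The Role of the Prior}
There are two equality constraints in~\eqref{eq:lift}. Each posterior sums to one, and the posteriors average to the prior. Theorem~\ref{thm:old} uses only the first, which concerns one outcome at a time. The inequalities with $k\ge1$ come from the second. If $\frac{1-m}{M-m}<p_{k+1}$ at some outcome, then the information density at that outcome must be maximized by one of the $k$ rarest symbols. Each coordinate of $Z$ has mean one, so these $k$ symbols can serve only a limited share of the outcomes. This is why $p_{\min}$ governs the worst case, while the tails depend on the number of rare symbols.

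Our results concern a fixed prior, and all probabilities refer to the marginal distribution of $Y$. They do not describe the distribution of the losses given a particular value of $X$. Also, $(\varepsilon,\delta)$-PML is not preserved by post-processing when $\delta>0$~\cite{pml,envelopes}. The hypotheses of Corollary~\ref{cor:pure} are preserved~\cite{pml,source}, so its bounds hold for every post-processed output. In particular, its second formula bounds the PML envelope~\cite{envelopes} of every $\varepsilon$-PMC mechanism.

\section{Conclusions}
We have determined all joint distributions of PMC and PML for every prior. On $n$ symbols they are described by $2n$ linear inequalities, and without finite support they are unrestricted apart from a common zero. Hence any implication between guarantees on these two random variables can be decided without reference to a mechanism, by checking it on an explicit convex set of distributions. For tail guarantees we gave the optimal implications in closed form, including the regimes in which no worst-case conversion from PML to PMC exists.

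\appendices
\section{Proof of Lemma~\ref{lem:balance}}\label{app:balance}
For $t\in[0,1]$, let $\cC_t=\{u\in[0,1]^n:\ip pu=t\}$. The vector $g(t)=(g_x(t))_{x\in[n]}$ belongs to $\cC_t$, since $p_xg_x(t)$ is the length of $[0,t]\cap[T_x,T_{x-1}]$.

\subsection{Necessity}
We first show that
\begin{equation}\label{eq:greedy}
\sum_{x\le k}g_x(t)\le\sum_{x\le k}u_x\qquad\text{for all }u\in\cC_t\text{ and }0\le k\le n-1 .
\end{equation}
If $t\le T_k$, the left side is zero. Otherwise, choose $j\le k$ with $T_j<t\le T_{j-1}$. The left side is then $k-j+(t-T_j)/p_j$. Because $p$ is nondecreasing,
\begin{equation*}
t-T_j=\sum_{x\le j}p_xu_x-\sum_{x>j}p_x(1-u_x)
\le p_j\Big(\sum_{x\le j}u_x-\sum_{j<x\le k}(1-u_x)\Big)
=p_j\Big(\sum_{x\le k}u_x-(k-j)\Big).
\end{equation*}
This proves~\eqref{eq:greedy}. The choice $u=t\one$ gives a bound that we use later:
\begin{equation}\label{eq:linear}
\phi_k(t)\le kt\qquad\text{whenever }t\ge p_{k+1}.
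\end{equation}

Now let $u\in\cC_t\cap\cF^1$. We claim that $\phi_k(t)\le\sum_{x\le k}u_x$. For $t\ge p_{k+1}$, this is~\eqref{eq:greedy}. For $t<p_{k+1}$, an index $j$ with $u_j=1$ has $p_j\le t$, so $j\le k$ and the sum is at least $1=\phi_k(t)$. Applying the claim to $U$ and taking expectations gives~\eqref{eq:low}. If $U\in\cF^{01}$, then applying it to $\one-U$ gives~\eqref{eq:high}.

\subsection{Sufficiency in Part (ii) for $n=2$}
Let $\theta\sim\nu$. The conditions with $k=0$ give $p_1\le\theta\le p_2$ almost surely. If $p_1=p_2$, take $U$ uniform on $\{\be_1,\be_2\}$. Suppose $p_1<p_2$. The conditions with $k=1$ give $\bP\{\theta<p_2\}\le c$ and $\bP\{\theta>p_1\}\le1-c$. These two events cover the sample space, so both bounds are equalities and the intersection is null. Hence $\bP\{\theta=p_1\}=c$ and $\bP\{\theta=p_2\}=1-c$. Put $U=\be_j$ when $\theta=p_j$. Then $\bE[U_1]=c$, and $\ip p{\bE[U]}=c$ forces $\bE[U_2]=c$.

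\subsection{Sufficiency in the Remaining Cases}
We treat both parts together. In part (i), let $\cF=\cF^1$ and $\cI=[p_1,1]$. In part (ii), where now $n\ge3$, let $\cF=\cF^{01}$ and $\cI=[p_1,1-p_1]$. The conditions with $k=0$ give $\nu(\cI)=1$.

The compact set $\cF_t=\cF\cap\cC_t$ is nonempty for each $t\in\cI$. In part (i), vectors with $u_1=1$ cover all such $t$. In part (ii), vectors with $(u_1,u_2)=(1,0)$ cover $[p_1,1-p_2]$, and those with $(u_1,u_2)=(0,1)$ cover $[p_2,1-p_1]$. These intervals overlap because $p_2\le\frac12$.

\emph{Step 1: A mean of minimum norm.}
We use the following selection theorem: a Borel subset of a product of Polish spaces whose sections are nonempty and compact contains the graph of a Borel map~\cite[Thm.~18.18]{kechris}. For a linear function $L$, the map $t\mapsto\min_{\cF_t}L$ is lower semicontinuous on $\cI$, since $\cF$ is compact. Hence a minimizer of $L$ over $\cF_t$ can be chosen as a Borel function of $t$.

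Let $\Pi$ be the set of distributions on $\cF$ under which $\ip pu$ has distribution $\nu$. This set is convex and weakly compact, and the selection above shows that it is nonempty. Choose $U$ with distribution in $\Pi$ such that its mean $v=\bE[U]$ minimizes $\sum_xp_xv_x^2$. Write $\theta=\ip pU$. Since $\ip pv=c$, it is enough to prove that $v$ is constant. Suppose that it is not.

Let $a$ be the first index at which $v$ is largest, and let $b$ be the first index at which $v$ is smallest. In part (ii) we may assume $a<b$. Indeed, replacing $U$ by $\one-U$ and $\nu$ by its reflection preserves $\cF^{01}$, exchanges~\eqref{eq:low} and~\eqref{eq:high}, changes the objective by the constant $1-2c$, and exchanges $a$ and $b$.

Define
\begin{equation*}
r_x=v_x-v_b,\qquad w_x=p_xr_x,\qquad \cS=\{x:r_x>0\},\qquad L(u)=\ip wu,\qquad h(t)=\min_{\cF_t}L .
\end{equation*}
Every $x<b$ belongs to $\cS$. If $v'$ is the mean of another member of $\Pi$, then first-order optimality gives $\sum_xp_xv_x(v'_x-v_x)\ge0$. As $\ip p{v'}=\ip pv$, this says that $L(v')\ge L(v)$. Apply this to a minimizer of $L$ over $\cF_\theta$, chosen as a Borel function of $\theta$. We get $\bE[h(\theta)]\ge\bE[L(U)]$. Since $L(U)\ge h(\theta)$, it follows that
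\begin{equation}\label{eq:optimal}
L(U)=h(\theta)\quad\text{almost surely.}
\end{equation}

\emph{Step 2: The minimizers of $L$ over $\cF_t$.}
Call $t\in\cI$ \emph{low} if $t<p_b$. In part (ii) only, call $t$ \emph{high} if $t>1-p_a$. Call all other values \emph{middle}. Let $u$ minimize $L$ over $\cF_t$.

Suppose that $t$ is low. Every vector in $\cF_t$ has a coordinate $j$ equal to one. This index satisfies $p_j\le t<p_b$, so $j\le N(t)<b$, and the value of $L$ is at least $w_j$. Conversely, for each $j\le N(t)$, the vector $\be_j+\frac{t-p_j}{p_b}\be_b$ lies in $\cF_t$ and has value $w_j$. In part (ii), it has a zero coordinate because $n\ge3$. Therefore
\begin{equation}\label{eq:hlow}
h(t)=\min\{w_1,\dots,w_{N(t)}\}\qquad\text{for low }t.
\end{equation}
It follows that $u$ has exactly one nonzero coordinate $j$ in $\cS$, and that
\begin{equation}\label{eq:special}
j<b,\qquad w_j=\min\{w_1,\dots,w_j\}.
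\end{equation}

Suppose that $t$ is middle. List the indices in nondecreasing order of $r_x$, beginning with $b$ and ending with $a$. Starting from the zero vector, raise the coordinates to one in this order, and stop when the inner product with $p$ reaches $t$. A unit of mass at $x$ adds $r_x$ to $L$, so the resulting vector minimizes $L$ over $\cC_t$. Its coordinate $b$ is one because $t\ge p_b$. In part (ii), its coordinate $a$ is zero because $t\le1-p_a$. Thus it belongs to $\cF_t$, and
\begin{equation}\label{eq:hmid}
h(t)=\min_{\cC_t}L\qquad\text{for middle }t.
\end{equation}
In particular, $u$ minimizes $L$ over $\cC_t$. If $u_x>0$ for some $x\in\cS$, then $u_b=1$, since otherwise moving mass from $x$ to $b$ would decrease $L$.

Suppose that $t$ is high. Then $\one-u$ minimizes $u'\mapsto\sum_xp_x(v_a-v_x)u'_x$ over $\cF_{1-t}$, and $1-t<p_a$. The argument for low values did not use the order of $a$ and $b$, so it applies with $\one-v$ and $a$ in place of $v$ and $b$. It shows that exactly one index $x$ with $v_x<v_a$ has $u_x<1$, and that this index is smaller than $a$. Since $v_b<v_a$ and $b>a$, we get $u_b=1$.

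\emph{Step 3: The weights are nonincreasing.}
Let $x\in\cS$. Since $v_x>v_b$, the event $\{U_x>U_b\}$ has positive probability. By~\eqref{eq:optimal} and Step~2, almost surely on this event $\theta$ is low and $x$ is the index $j$ in~\eqref{eq:special}. Hence $x<b$ and $w_x=\min\{w_1,\dots,w_x\}$. This holds for every $x\in\cS$, so $\cS=[b-1]$ and
\begin{equation*}
w_1\ge w_2\ge\dots\ge w_n=0 .
\end{equation*}
As $p$ is nondecreasing, $r_x=w_x/p_x$ is also nonincreasing. Thus $a=1$, and no $t\in\cI$ is high.

\emph{Step 4: The contradiction.}
Let $d_k=w_k-w_{k+1}\ge0$ for $k\in[n-1]$, so that $L(u)=\sum_kd_k\sum_{x\le k}u_x$. For low $t$, \eqref{eq:hlow} gives
\begin{equation*}
h(t)=w_{N(t)}=\sum_kd_k\,\ind\{t<p_{k+1}\}\le\sum_kd_k\phi_k(t).
\end{equation*}
For middle $t$, \eqref{eq:hmid} gives $h(t)\le L(g(t))\le\sum_kd_k\phi_k(t)$. Using~\eqref{eq:optimal} and then~\eqref{eq:low}, we obtain
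\begin{equation*}
\sum_xw_xv_x=\bE[h(\theta)]\le c\sum_kk\,d_k=c\sum_xw_x .
\end{equation*}
Since $\sum_xp_x(v_x-c)=0$, this means that
\begin{equation*}
0\ge\sum_xp_x(v_x-v_b)(v_x-c)=\sum_xp_x(v_x-c)^2 .
\end{equation*}
So $v$ is constant, contrary to our assumption. Therefore $v=c\one$, and $\nu$ is balanced over $\cF$.

\section{Proof of Proposition~\ref{prop:minimal}}\label{app:minimal}
(i) For a constant pair, \eqref{eq:A} reads $\phi_k(\theta)\le k\theta$. This holds for $k<N(\theta)$ by~\eqref{eq:linear}. For $k\ge N(\theta)$, it reads $1\le k\theta$. If $N(\theta)<n$, the conditions therefore reduce to $\theta N(\theta)\ge1$. If $N(\theta)=n$, they all hold, and $\theta N(\theta)\ge np_n\ge1$ holds as well. The same argument applied to $1-\theta$ handles~\eqref{eq:B}.

For the other two parts, given a random variable $\theta\in(0,1)$, we put $m=1-\theta$ and $M=2-\theta$. Then~\eqref{eq:A} and~\eqref{eq:B} become~\eqref{eq:low} and~\eqref{eq:high} for the distribution of $\theta$.

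(ii) For the uniform prior, $(\mathrm A_0)$ and $(\mathrm B_0)$ say that both arguments of $\phi_k$ in Theorem~\ref{thm:main} are at least $1/n=p_{k+1}$ almost surely on $\{M>m\}$. The remaining inequalities then follow from~\eqref{eq:linear}. For any other prior, the constant $\theta=p_1$ satisfies $(\mathrm A_0)$ and $(\mathrm B_0)$. However, $p_1N(p_1)<1$, so by (i) and Theorem~\ref{thm:main} the pair is not attainable.

(iii) The hypothesis forces $n\ge3$. Fix $k$ and choose $i\in\{1,2\}\setminus\{k+1\}$. In the list $p_1,\dots,p_n$, lower $p_{k+1}$ by $\eta$ and raise $p_i$ by $\eta$, where $\eta>0$ is smaller than $p_1$ and than every gap $p_{x+1}-p_x$. Let $\theta$ be a uniformly chosen entry of the new list. Then $\bE[\theta]=1/n$ and $\theta\le p_n$. Hence $g_x(\theta)=0$ for $x<n$, and
\begin{equation*}
\bE[\phi_j(\theta)]=\bP\{\theta<p_{j+1}\}=\frac{j+\ind\{j=k\}}{n}.
\end{equation*}
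So $(\mathrm A_j)$ fails exactly for $j=k$. Since $1-\theta\ge\frac12\ge p_n$, every $(\mathrm B_j)$ holds by~\eqref{eq:linear}. Replacing $\theta$ by $1-\theta$ gives a distribution that violates only $(\mathrm B_k)$.

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}
For almost every $y$, the function $z(\cdot,y)$ has mean one under $P_X$. If its essential infimum or its essential supremum is one, then it equals one almost everywhere. Hence $\Lambda$ and $\ell$ vanish together, which proves necessity.

For sufficiency, note that $P_X$ has either infinitely many atoms or a nonzero nonatomic part. In both cases there are disjoint measurable sets $\cA_1,\cA_2,\dots$ with probabilities $q_i>0$. After passing to a subsequence, we may assume $q_i\le4^{-i}$. The complement $\cA_0$ of their union then has probability $q_0\ge\frac23$.

Draw $(\Lambda,\ell)$ from the given distribution. Independently, draw $V_1,V_2,\dots$ i.i.d.\ and uniform on $[0,1]$. Let $Y=(\Lambda,\ell,V_1,V_2,\dots)$. If $\Lambda=\ell=0$, set $z(\cdot,Y)=1$. Otherwise $m<1<M$, and we define
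\begin{equation*}
M_i=\min\{M,i+1\},\qquad
\xi_i=\begin{cases}M_i&\text{if }V_i\le\frac{1-m}{M_i-m},\\ m&\text{otherwise.}\end{cases}
\end{equation*}
Given $(\Lambda,\ell)$, the $\xi_i$ are independent, have mean one, and satisfy $|\xi_i-1|\le i$. Let $J$ be the least positive integer with $2\sum_{i\ge J}iq_i\le\min\{1-m,M-1\}$. It is finite and depends only on $(\Lambda,\ell)$. Set
\begin{equation*}
z(x,Y)=\begin{cases}
\xi_i&\text{if }x\in\cA_i,\ i\ge J,\\
1&\text{if }x\in\cA_i,\ 1\le i<J,\\
1-q_0^{-1}\sum_{i\ge J}q_i(\xi_i-1)&\text{if }x\in\cA_0.
\end{cases}
\end{equation*}
This function is jointly measurable, and the choice of $J$ keeps all of its values in $[m,M]$. By construction, $\int z(x,Y)P_X(dx)=1$. By dominated convergence, $\bE[z(x,Y)\mid\Lambda,\ell]=1$ for every $x$. Lemma~\ref{lem:split} therefore gives a mechanism with information density $\log z$.

It remains to find the extremes of $z(\cdot,Y)$. Given $(\Lambda,\ell)\ne(0,0)$, the event $\{\xi_i=M_i\}$ has probability at least $\frac{1-m}{i+1}$, and the event $\{\xi_i=m\}$ has probability at least $\frac{M_1-1}{M_1-m}>0$. By the second Borel--Cantelli lemma, each of them occurs for infinitely many $i$ almost surely. Every $\cA_i$ has positive probability and $M_i\uparrow M$. Hence the essential infimum of $z(\cdot,Y)$ is $m$ and its essential supremum is $M$, as required.

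\section{Proof of Theorem~\ref{thm:tails}}\label{app:tails}
\subsection{From PML to PMC}
If $M\le\beta$ and $Z_j\le\alpha$, then $1=\ip pZ\le p_j\alpha+(1-p_j)\beta$. This gives $p_j\le s$, that is, $j\le k$.

If $k=0$, the event $\{m\le\alpha\}$ is therefore contained in $\{M>\beta\}$ up to a null set, and its probability is at most $\delta$. Equality holds for the mechanism that reveals $X$ with probability $\delta$ and otherwise outputs an erasure. If $ks\ge1$, then Proposition~\ref{prop:minimal}(i) and Theorem~\ref{thm:marginal}(i) give an $\varepsilon$-PML mechanism with $\Lambda=\lambda$ almost surely.

Now let $0<ks<1$, and consider the affine function
\begin{equation*}
f(d)=d+\frac{k\big((1-d)\beta-1\big)+d/p_1}{\beta-\alpha}.
\end{equation*}
The claimed maximum is $\min\{1,f(\delta)\}$. Put $d_0=\min\{p_1,1-1/\beta\}$, so that $(1-d)\beta\ge1$ for $d\le d_0$. We check that $f(d_0)\ge1$. If $d_0=p_1$, then $k\ge1$ gives $f(d_0)\ge d_0+\frac{(1-d_0)\beta}{\beta-\alpha}\ge1$. If $d_0=1-1/\beta$, then $p_1\le s$ gives $f(d_0)\ge d_0+\frac{d_0}{\beta-1}=1$. Since $f(0)=ks<1$, the function $f$ is increasing and equals one at some $d^*\le d_0$.

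For the upper bound, let $d=\bP\{M>\beta\}\le\delta$ and $q=\bP\{M\le\beta,\ m\le\alpha\}$. The sum $\sum_{x\le k}Z_x$ is always at most $1/p_1$. On $\{M\le\beta\}$, it is at most $k\beta-(\beta-\alpha)\ind\{m\le\alpha\}$. Taking expectations gives
\begin{equation*}
k\le d/p_1+(1-d)k\beta-(\beta-\alpha)q .
\end{equation*}
Hence $\bP\{m\le\alpha\}\le d+q\le f(d)\le f(\delta)$.

For attainment, let $d=\min\{\delta,d^*\}$. We have $k<n$, since $k=n$ would give $ks\ge np_n\ge1$. Thus $T_k\ge p_{k+1}>s$. With $\mathbf h=\sum_{x>k}\be_x$, the vectors
\begin{equation*}
u^0=\frac{s}{T_k}\mathbf h,\qquad u^j=\be_j+\frac{s-p_j}{T_k}\mathbf h\quad(j\in[k])
\end{equation*}
all belong to $\cC_s$. Let $Z=\be_1/p_1$ with probability $d$, and let $Z=\beta\one-(\beta-\alpha)u^j$ with probability $\sigma_j$, where
\begin{equation*}
\sigma_0=1-f(d),\qquad \sigma_j=\frac{(1-d)\beta-1+\ind\{j=1\}\,d/p_1}{\beta-\alpha}\quad(j\in[k]).
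\end{equation*}
The $\sigma_j$ are nonnegative and sum to $1-d$. Each value of $Z$ is nonnegative and satisfies $\ip pZ=1$. For $x\le k$,
\begin{equation*}
\bE[Z_x]=\ind\{x=1\}\,d/p_1+(1-d)\beta-(\beta-\alpha)\sigma_x=1 .
\end{equation*}
The coordinates with $x>k$ are equal to each other, so $\ip p{\bE[Z]}=1$ forces their mean to be one too. Thus~\eqref{eq:lift} holds. The resulting mechanism has $\bP\{M>\beta\}\le d\le\delta$ and $\bP\{m\le\alpha\}\ge d+\sum_{j\in[k]}\sigma_j=f(d)=\min\{1,f(\delta)\}$.

\subsection{From PMC to PML}
Let $k=N(s)$ and $k'=N(1/\beta)$. Since $s\le1/\beta$, we have $k\le k'$.

For the upper bound, enlarge the probability space if necessary and choose an event $\cG\subseteq\{m\ge\alpha\}$ of probability exactly $1-\delta$. The vector $R=Z-\alpha\,\ind\{\cG\}\one$ is nonnegative and has mean $\gamma\one$. If $Z_j\ge\beta$, then $p_j\le1/\beta$, so $j\le k'$. If $\cG$ also occurs, then $1\ge p_j\beta+(1-p_j)\alpha$, so $j\le k$. Put $q=\bP(\cG\cap\{M\ge\beta\})$ and $q'=\bP(\cG^c\cap\{M\ge\beta\})$. Taking expectations of $\sum_{x\le k}R_x$ and $\sum_{x\le k'}R_x$ gives
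\begin{equation*}
(\beta-\alpha)q\le k\gamma,\qquad(\beta-\alpha)q+\beta q'\le k'\gamma .
\end{equation*}
Also $q\le1-\delta$ and $q'\le\delta$. Hence $q\le\pi$, and $q+q'$ is bounded both by $\pi+\delta$ and by $(k'\gamma+\alpha\pi)/\beta$.

For attainment, let
\begin{equation*}
\pi'=\min\Big\{\delta,\ \frac{k'\gamma-(\beta-\alpha)\pi}{\beta}\Big\}\ge0,
\end{equation*}
so that $\pi+\pi'$ is the claimed maximum. Set $\sigma_j=\pi/k$ for $j\le k$ and $\sigma_j=0$ for $j>k$. The numbers $(\gamma-(\beta-\alpha)\sigma_j)/\beta$ with $j\le k'$ are nonnegative, and their sum is at least $\pi'$. We can therefore choose $\tau_j\ge0$, equal to zero for $j>k'$, such that $\sum_j\tau_j=\pi'$ and $(\beta-\alpha)\sigma_j+\beta\tau_j\le\gamma$ for all $j$. Define
\begin{equation*}
W=\begin{cases}
\alpha\one+(\beta-\alpha)\be_j&\text{with probability }\sigma_j,\quad j\le k,\\
\alpha\one&\text{with probability }1-\delta-\pi,\\
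\beta\be_j&\text{with probability }\tau_j,\quad j\le k',\\
0&\text{with probability }\delta-\pi'.
\end{cases}
\end{equation*}
Then $\ip pW\le1$ and $\bE[W]\le\one$. Let $\rho=1-\ip p{\bE[W]}$. If $\rho=0$, put $Z=W$. Otherwise, put
\begin{equation*}
Z=W+\frac{1-\ip pW}{\rho}\,\big(\one-\bE[W]\big).
\end{equation*}
In both cases $Z$ satisfies~\eqref{eq:lift} and $Z\ge W$. Therefore $\bP\{m\ge\alpha\}\ge1-\delta$ and $\bP\{M\ge\beta\}\ge\pi+\pi'$, which matches the upper bound.

\end{document}
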